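\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
\newcommand\F{\mathbb F}
\newcommand\A{\mathbb A}
\newcommand\bP{\mathbb P}
\newcommand\J{\mathbb J}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cB{\mathcal B}
\newcommand\cV{\mathcal V}
\newcommand\m{\mathfrak m}
\newcommand\vp{\varpi}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Ld{\Lambda}
\newcommand\SAdm{{^S\mathrm{Adm}}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title{On lines in the supersingular locus of genus 3 or 4}
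\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Shimada and Takamatsu on the supersingular locus of the Siegel modular variety of genus 3 or 4.
Their decomposition into products of Deligne-Lusztig varieties and affine spaces, and in genus 3 the closure relations and the comparison with the $\J$-stratification, all follow from a short classification of the Moret-Bailly lines in this locus.
\end{abstract}

\section{Introduction}
\label{introduction}
The basic locus of a Shimura variety can sometimes be assembled from Deligne-Lusztig varieties along a Bruhat-Tits building.
The model result is that of Vollaard \cite{Vollaard10} and Vollaard-Wedhorn \cite{VW11} for $\GU(1,n-1)$, and G\"ortz-He \cite{GH15} determined the cases of Coxeter type, which behave in the same way.
The Siegel modular variety of genus $n$ is on their list only for $n\le 2$.
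Shimada-Takamatsu \cite{ST24} found that a description of this kind survives for $n=3$ and $4$, provided that affine spaces are allowed as factors.

Their proof takes place in the affine flag variety.
It tests the Ekedahl-Oort strata one by one with a general non-emptiness criterion, applies Deligne-Lusztig reduction to the remaining ones, and obtains the closure relations from the equidimensionality of affine Deligne-Lusztig varieties.
The group-theoretic approach is developed in much greater generality in \cite{SSY23}, \cite{NSY25} and \cite{SV25}.
The recent study \cite{Shimada26} of the $\J$-stratification still refers to \cite{ST24} for the strata in genus 3.
The purpose of this paper is to prove the results of \cite{ST24} by linear algebra with lattices.

Fix a non-archimedean local field $F$ of any characteristic, with uniformizer $\vp$ and residue field $\F_q$.
We write $L$ for its completed maximal unramified extension, $\cO$ for the integers of $L$, $k$ for the residue field of $\cO$ and $\sigma$ for the Frobenius.
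Put $G=\GSp_{2n}$, $K=G(\cO)$, $\mu=(1^{(n)},0^{(n)})$ and $\tau=\left(\begin{smallmatrix}0&\vp 1_n\\ 1_n&0\end{smallmatrix}\right)$.
The group $\J=\{j\in G(L)\mid j^{-1}\tau\sigma(j)=\tau\}$ acts on
$$X_\mu(\tau)=\{gK\in G(L)/K\mid g^{-1}\tau\sigma(g)\in K\vp^\mu K\}.$$
For $F=\mathbb Q_p$, this variety uniformizes the perfection of the supersingular locus.
We prove the two main theorems of \cite{ST24}.

\begin{thm}[Theorem \ref{main theo}]
\label{thm A}
For $n=3$, the variety $X_\mu(\tau)$ has a stratification in which every stratum is, up to universal homeomorphism, a Deligne-Lusztig variety of Coxeter type times an affine space.
The rational Bruhat-Tits building $\cB(\J,F)$ indexes the strata and governs their closures.
The strata are exactly the $\J$-strata of Chen-Viehmann \cite{CV18}.
\end{thm}

\begin{thm}[Theorem \ref{main theo2}]
\label{thm B}
For $n=4$, the variety $X_\mu(\tau)$ is a disjoint union of locally closed strata indexed in terms of $\cB(\J,F)$, each of which is, up to universal homeomorphism, a Deligne-Lusztig variety times an affine space.
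\end{thm}

Our strata are those of \cite{ST24}, as we check in \S\ref{EO}.
One clause of the detailed statement \cite[Theorem 4.3]{ST24} needs a correction.
One of the six Deligne-Lusztig varieties in genus 4 must be taken in the Lagrangian Grassmannian, because the one in the full flag variety maps to the stratum with fibers of $q^2+1$ points (Remark \ref{correction}).

Here is the idea.
Every point of $X_\mu(\tau)$ lies on a projective line of the kind constructed by Moret-Bailly \cite{MB81}, and these lines are easier to classify than the points.
Indeed, a line is given by a lattice $B$ for which $(B+\sigma^2B)/B$ has length at most $n-2$.
If the length is at most $1$, then either the line lies in the Lagrangian Grassmannian of a vertex of the building, or it passes through a unique superspecial point (Lemma \ref{outer}).
This settles genus 3.
In genus 4 the length may be $2$, and this case reduces to two semilinear maps between planes (Lemma \ref{d=2}).
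The only general results used for Theorems \ref{thm A} and \ref{thm B} are the basic properties of affine Grassmannians and the standard description of $\cB(\J,F)$.

Several ingredients are classical.
The $\bP^1$-bundle over a Fermat curve in genus 3 is found in Katsura-Oort \cite{KO87} and Li-Oort \cite[\S9]{LO98}.
For the corresponding families in genus 4, see \cite[\S9]{LO98} and \cite[\S13]{GH23}.
Richartz classified the self-dual Dieudonn\'e lattices of genus 3 in the thesis \cite{Richartz98}, which we have not seen and which may overlap with \S\ref{genus 3}.
The strata inside Lagrangian Grassmannians are due to Harashita \cite{Harashita10} and Hoeve \cite{Hoeve10}.
The use of vertex lattices and the proof of Lemma \ref{crucial} are modeled on \cite{Vollaard10}.
What we contribute is the argument through lines, not the resulting geometric picture.

\section{Preliminaries}
\label{preliminaries}
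Throughout, $n$ is $3$ or $4$.
We replace all varieties by their perfections and identify them with their sets of $k$-points.
The symbol $\cong$ denotes an isomorphism of perfect varieties.
In equal characteristic, composing with a power of Frobenius turns our isomorphisms into universal homeomorphisms of the original varieties.

\subsection{Notation}
\label{notation}
Let $e_1,\ldots,e_{2n}$ be the standard basis of $L^{2n}$.
The alternating form defining $G$ has $\la e_i,e_{2n+1-i}\ra=1$ for $i\le n$, and $\la e_i,e_j\ra=0$ for $i+j\neq 2n+1$.
The operators $\Phi=\tau\sigma$, $V=\tau\sigma^{-1}$ and $\theta=\sigma^2$ commute and satisfy
\begin{equation}
\label{adjoint}
\Phi V=\vp,\qquad \Phi=V\theta,\qquad \la x,\Phi y\ra=\sigma\la y,Vx\ra.
\end{equation}
We write $A^\vee$ for the dual of an $\cO$-lattice $A\subset L^{2n}$.
Thus $(\Phi A)^\vee=V^{-1}A^\vee$ and $(VA)^\vee=\Phi^{-1}A^\vee$.
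Put $\Ld_0=\cO^{2n}$ and $\Ld_t=\Ld_0+\sum_{i>2n-t}\cO\vp^{-1}e_i$ for $t\le n$, so that $\Ld_t^\vee=\Phi\Ld_{n-t}$.
The volume of a lattice is defined by $\vol \Ld_0=0$ and $\vol A-\vol A'=\mathrm{length}(A/A')$ for $A'\subseteq A$.
Duality changes its sign, while $\Phi$ and $V$ lower it by $n$.

We call $A$ {\it rational} if $\theta A=A$, that is, if $\Phi A=VA$.
Every lattice is fixed by a power of $\theta$.
Hence $A^+=\sum_{i\geq0}\theta^iA$ is the smallest rational lattice containing $A$, and $A^-=\bigcap_{i\geq0}\theta^iA$ is the largest one contained in $A$.
Note that $(A^+)^\vee=(A^\vee)^-$.
Set
$$d(A)=\mathrm{length}\bigl((A+\theta A)/A\bigr),\qquad \m A=\Phi A+VA=V(A+\theta A).$$
Directly from the definitions, we have
\begin{equation}
\label{formulas}
d(A^\vee)=d(A),\qquad \vol \m A=\vol A-n+d(A),\qquad (\m A)^+=\Phi A^+.
\end{equation}
A {\it Dieudonn\'e lattice} is a lattice with $\m A\subseteq A$; its $a$-number is $n-d(A)$.
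This class is stable under sums, intersections, duals, $\Phi^{\pm1}$ and $V^{\pm1}$.
Since $\m^{2r}A\subseteq\vp^rA^+$, {\it Nakayama's lemma} holds: if $A'\subseteq A$ are Dieudonn\'e lattices with $A=A'+\m A$, then $A'=A$.
In particular, $\m A\subseteq A'$ whenever $A/A'$ has length $1$.

The lattices of a given volume between two fixed lattices form the perfection of a projective variety (see \cite{Zhu17} and \cite{BS17} in mixed characteristic).
Inclusion is a closed condition, and $A\mapsto A^\vee,\Phi^{\pm1}A,V^{\pm1}A$ are morphisms.
A proper bijective morphism of perfect varieties is an isomorphism \cite[Lemma 3.8]{BS17}.
Applying this to their graphs, we see that $A+A'$ and $A\cap A'$ are morphisms wherever their volume is constant.
In a family with $\vp A\subseteq A'\subseteq A$, the quotient $A/A'$ is a vector bundle, whose subbundles give the intermediate lattices.
We write $[c]\in\cO$ for the Teichm\"uller lift of $c\in k$.

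\subsection{Affine Deligne-Lusztig Varieties and the $\J$-stratification}
\label{ADLV}
The map $gK\mapsto g\Ld_0$ identifies $X_\mu(\tau)$ with the set of Dieudonn\'e lattices that are self-dual up to a scalar.
Let $X$ be the open and closed subset of self-dual ones, and let $\J^0\subset\J$ be the subgroup with unit similitude factor.
The elements of $\J$ commute with $\Phi$, $V$ and $\theta$, and
$$X_\mu(\tau)=\bigsqcup_{i\in\Z}\tau^iX,\qquad \J=\bigsqcup_{i\in\Z}\tau^i\J^0.$$
It is therefore enough to stratify $X$ in a $\J^0$-equivariant way.

Two points of $X_\mu(\tau)$ belong to the same {\it $\J$-stratum} \cite{CV18} if they have the same relative position to $j\Ld_0$ for every $j\in\J$.
The relative position of $M$ to $j\Ld_0$ carries the same information as the numbers $\vol(M\cap\vp^rj\Ld_0)$ for $r\in\Z$, and $\vp\in\J$.
So the $\J$-strata are the fibers of
\begin{equation}
\label{J invariant}
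M\longmapsto\bigl(\vol(M\cap j\Ld_0)\bigr)_{j\in\J}.
\end{equation}
They are permuted by $\J$, and each of them lies in a single $\tau^iX$.

\subsection{Vertex Lattices}
\label{vertex}
A {\it quasi-vertex lattice of type $t$} is a lattice $B$ of volume $t$ with $\Phi B\subseteq B^\vee\subseteq B$.
By (\ref{adjoint}), it satisfies $\vp B\subseteq\m B\subseteq B^\vee$.
Thus $B/B^\vee$ is a symplectic $k$-space of dimension $2t$ under $(x,y)=\vp\la x,y\ra\bmod\vp$, and every lattice between $B^\vee$ and $B$ is a Dieudonn\'e lattice.
Consequently
$$X_B=\{M\in X\mid M\subseteq B\}$$
is the Lagrangian Grassmannian of $B/B^\vee$.
Comparing volumes in $\m B\subseteq B^\vee$ gives
\begin{equation}
\label{bound}
d(B)\le n-2t,\quad\text{with equality if and only if $\m B=B^\vee$.}
\end{equation}
The quasi-vertex lattices of type $0$ are the points of $X$.
We call those of type $1$ {\it lines}, and we say that a line $B$ passes through the points of $X_B\cong\bP^1$.

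A {\it vertex lattice} is a rational quasi-vertex lattice.
Let $\cV_t$ be the set of vertex lattices of type $t$, where $0\le 2t\le n$.
We call a point or a line $B$ {\it inner} if it is contained in a vertex lattice, or equivalently if $B^+$ is a vertex lattice.
Otherwise we call it {\it outer}.
By (\ref{bound}), a quasi-vertex lattice of type $t\geq2$ has $t=2$ and $n=4$, and is rational.
Therefore
\begin{equation}
\label{maximal}
\text{an outer line is maximal among quasi-vertex lattices.}
\end{equation}

There are only finitely many rational lattices between two given lattices, and $M\in X_\Ld$ implies $M\subseteq\Ld\subseteq\Phi^{-1}M$.
So the sets $X_\Ld$, for vertex lattices $\Ld$, form a locally finite family.
Their union is the set of inner points, which is thus closed.
It is the disjoint union of the locally closed sets
$$X_\Ld^d=\{M\in X\mid M^+=\Ld,\ d(M)=d\}.$$
The operator $\theta$ defines an $\F_{q^2}$-structure on the symplectic space $\Ld/\Ld^\vee$.
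For $\Ld\in\cV_0$ we only have $X_\Ld^0=\{\Ld\}$, and for $\Ld\in\cV_1$ we only have $X^1_\Ld\cong\bP^1\setminus\bP^1(\F_{q^2})$.
For $\Ld\in\cV_2$ we have $X^1_\Ld$ and $X^2_\Ld$.
The latter consists of the Lagrangian planes $U$ with $U\cap\theta U=0$.
It is the open Deligne-Lusztig variety in the Lagrangian Grassmannian of $\Sp_4$ over $\F_{q^2}$.

\subsection{The Building and Deligne-Lusztig Varieties}
\label{building}
This subsection is a dictionary between lattices and the language of \cite{ST24}.
Let $I\subset K$ be the stabilizer of the chain $(\Ld_t)_{0\le t\le n}$.
The neutral component of $G(L)/I$ is the set of chains $A_0\subset\cdots\subset A_n$ with $\vol A_t=t$, $A_0^\vee=A_0$ and $A_n^\vee=\vp A_n$.
The simple affine reflections $\tilde S=\{s_0,\ldots,s_n\}$ are numbered so that $s_t$ moves only $\Ld_t$.
For a reduced word $w=s_{t_1}\cdots s_{t_r}$, we have $\inv(A_\bullet,A'_\bullet)=w$ exactly when $A'_\bullet$ is reached from $A_\bullet$ by changing the members with indices $t_1,\ldots,t_r$ in turn.
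Put $A^*=(\Phi A)^\vee$, so that $A^{**}=\theta A$.
The Frobenius $\phi\colon gI\mapsto\tau\sigma(g)\tau^{-1}I$ is given by $(\phi A_\bullet)_t=A_{n-t}^*$.

The building $\cB(\J,F)$ is the fixed locus of $\phi$ in the building of $G$ over $L$ (cf.\ \cite{Tits79}).
Its vertices are the $\phi$-fixed partial chains $A_t\subseteq A_{n-t}$, which are the pairs $\Ld\subseteq\Ld^*$ with $\Ld\in\cV_t$.
Its simplices are the chains of vertex lattices.
By Lang's theorem, $\J^0$ is transitive on the simplices of each type.
The stabilizer of $\Ld_t$ in $\J$ is $Q_t=\J\cap P_{\tilde S\setminus\{s_t,s_{n-t}\}}$, where $P_\Sigma$ denotes the standard parahoric subgroup of type $\Sigma$.
Hence $\cV_t=\J^0/Q_t$, and for $t\le t'$ and $j,j'\in\J^0$,
\begin{equation}
\label{incidence}
j\Ld_t\subseteq j'\Ld_{t'}\iff jQ_t\cap j'Q_{t'}\neq\emptyset.
\end{equation}

Suppose that for some $t$, neither $s_t$ nor $s_{n-t}$ occurs in $w$.
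The classical Deligne-Lusztig variety $Y(w\tau)$ consists of the chains with $\inv(A_\bullet,\phi A_\bullet)=w$ and $A_t=\Ld_t$ for all such $t$.
Our words never involve $s_{n-1}$ or $s_n$, which forces $A_{n-1}=A_1^*$ and $A_n=A_0^*$.
A chain of this form amounts to a triple $(M,B,D)=(A_0,A_1,A_2)$, where $M\in X$, $B$ is a line through $M$, and $B\subsetneq D\subsetneq B^*$.
Its image under $\phi$ begins with $(\theta M,\theta B,D^*)$ and has the same last two members.
For $n=3$, the entry $D$ is to be omitted.
Noting that $\theta B=B^{**}\subseteq B^*$, we read off the following varieties of Coxeter type:
$$\begin{array}{lll}
Y(s_0\tau), & n=3,4: & B=\Ld_1,\quad M\neq\theta M\quad(\text{and $D=\Ld_2$ if $n=4$});\\
Y(s_0s_1\tau), & n=4: & D=\Ld_2,\quad B=M+\theta M\neq\theta B;\\
Y(s_1\tau), & n=3: & M=\Ld_0,\quad B\neq\theta B;\\
Y(s_1s_2\tau), & n=4: & M=\Ld_0,\quad D=B+\theta B\neq D^*.
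\end{array}$$
In the first two rows, projection to $M$ gives
\begin{equation}
\label{inner DL}
Y(s_0\tau)\cong X^1_{\Ld_1},\qquad Y(s_0s_1\tau)\cong X^1_{\Ld_2}.
\end{equation}
For $n=3$, a line is inner if and only if it is rational.
For $n=4$, a non-rational line $B$ is inner if and only if $D=B+\theta B$ is a quasi-vertex lattice, that is, $D=D^*$.
So in the last two rows, projection to $B$ is an isomorphism onto the variety of outer lines through $\Ld_0$.

\subsection{Lines}
\label{lines}
We first show that the lines cover $X$.

\begin{lemm}
\label{cover}
Let $M\in X$ and $E=(\m M)^\vee=\Phi^{-1}M\cap V^{-1}M$.
Then $h(v)=\vp\la v,\Phi v\ra\bmod\vp$ is a form of degree $q+1$ on the $k$-space $E/M$.
The lines through $M$ are the lattices $M+\cO v$ with $v\in E\setminus M$ and $h(v)=0$, and there is at least one.
\end{lemm}
\begin{proof}
We have $\vp E\subseteq M$, and both $\la M,\Phi E\ra$ and $\la E,\Phi M\ra$ are integral.
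So $h$ is well defined, and for $v\in E\setminus M$ the lattice $M+\cO v$ is a line exactly when $h(v)=0$.
Every line $B$ through $M$ lies in $E$, because $\m M\subseteq\m B\subseteq B^\vee$.

By Nakayama's lemma, $E\neq M$.
If $\dim E/M\geq2$, then $h$ has a non-trivial zero since $k$ is algebraically closed.
If $\dim E/M=1$, then $\m M$ has colength $1$ in $M$, and so it contains every proper Dieudonn\'e sublattice of $M$ by Nakayama's lemma.
Now $\Phi E$ is such a sublattice, as its volume is $1-n<0$.
Hence $\Phi E\subseteq\m M=E^\vee$, and $E$ itself is a line.
\end{proof}

\begin{lemm}
\label{crucial}
If $A$ is a Dieudonn\'e lattice with $d(A)\le1$, then $\Phi A^+\subseteq A^-$.
In particular, every $M\in X$ with $d(M)\le1$ is inner.
\end{lemm}
\begin{proof}
We use induction on the length of $A^+/A$, the case of rational $A$ being clear.
Suppose that $A$ has colength $1$ in $A'=A+\theta A$.
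If $A'$ is rational, then the rational lattice $\Phi A^+=\Phi A'$ lies in $A$ by Nakayama's lemma, and hence in $A^-$.
Otherwise $A'\cap\theta A'=\theta A$.
Then $d(A')=1$ and $A'^{\pm}=A^\pm$, so the induction hypothesis applies.
The last assertion follows from $M^-=(M^+)^\vee$.
\end{proof}

The next lemma is the main step.

\begin{lemm}
\label{outer}
Let $B$ be an outer line with $d(B)\le1$.
\begin{enumerate}
\item[(i)] The lattice $\Ld=B^-$ belongs to $\cV_0$.
\item[(ii)] If $M\in X_B\setminus\{\Ld\}$, then $\Ld$ is the only vertex lattice $\Gamma$ with $\Phi\Gamma\subseteq M$. In particular, $M$ is outer.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) Put $C=B^\vee$.
Suppose that $C^+\not\subseteq B$, and take the least $i\geq1$ with $\theta^iC\not\subseteq B$.
Then $\theta^iC\subseteq\theta B$, so $d(B)\le1$ forces $B+\theta^iC=B+\theta B$.
Thus $B+C^+$ is rational and equals $B^+$.
Lemma \ref{crucial} for $C$ now gives
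$$\Phi B^+=\Phi B+\Phi C^+\subseteq C.$$
Hence $\Phi B^+\subseteq C^-=(B^+)^\vee$, and $B$ is inner, a contradiction.
Therefore $C\subsetneq C^+\subseteq B^-\subsetneq B$, where the strict inclusions hold because $B$ is not rational.
As $B/C$ has length $2$, we conclude that $B^-=C^+=(B^-)^\vee$.

(ii) Clearly $\Phi\Ld\subseteq C\subseteq M$.
Let $\Gamma$ be a vertex lattice with $\Phi\Gamma\subseteq M$.
Being rational, $\Phi\Gamma=V\Gamma$ lies in $M\cap B^-=C$.
By (\ref{adjoint}), both $\la B,\Phi\Gamma\ra$ and $\la\Gamma,\Phi B\ra$ are integral, so $B+\Gamma$ is a quasi-vertex lattice.
Then $\Gamma\subseteq B$ by (\ref{maximal}).
Thus $\Gamma\subseteq B^-=\Ld$, with equality since $\vol\Gamma\geq0$.
If $M$ were inner, we could take $\Gamma=M^+$ and obtain $M=\Ld$.
\end{proof}

For $\Ld\in\cV_0$, consider the closed set $N_\Ld=\{M\in X\mid\vol(M\cap\Ld)\geq-1\}$.
Let $Z_\Ld$ be the open subset of its outer points.

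\begin{prop}
\label{cone}
The set $N_\Ld$ is irreducible and is the union of the $X_B$ for the lines $B$ through $\Ld$.
The sets $Z_\Ld$ for $\Ld\in\cV_0$ are pairwise disjoint, and
$$Z_\Ld\cong Y(s_1\tau)\times\A^1\quad(n=3),\qquad Z_\Ld\cong Y(s_1s_2\tau)\times\A^1\quad(n=4).$$
\end{prop}
\begin{proof}
Let $M\in N_\Ld\setminus\{\Ld\}$ and $B=M+\Ld$.
Nakayama's lemma gives $\m B\subseteq M\cap\Ld=B^\vee$, so $B$ is the unique line through $M$ and $\Ld$.
Conversely, every line $B$ through $\Ld$ has $X_B\subseteq N_\Ld$, and $d(B)\le 1$ because $\Ld\subseteq B\cap\theta B$.
By Lemma \ref{outer}, $Z_\Ld$ is the disjoint union of the sets $X_B\setminus\{\Ld\}$ for the outer lines $B$ through $\Ld$, and each of its points determines $\Ld$.

We may now assume $\Ld=\Ld_0$.
By Lemma \ref{cover}, the lines through $\Ld_0$ are
$$B=\Ld_0+\cO v,\qquad v=\vp^{-1}\sum_{i=1}^n[v_i]e_{n+i},\qquad \sum_{i=1}^nv_iv_{n+1-i}^q=0.$$
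This equation defines a smooth, hence irreducible, hypersurface in $\bP^{n-1}$.
The set $N_\Ld$ is the image of a $\bP^1$-bundle over it, so it is irreducible.

Let $B$ be outer.
By Lemma \ref{outer} (ii), the lattice $\Phi\Ld_1=\Phi\Ld_0+\cO e_n$ is not contained in $B^\vee$.
So $e_n\notin B^\vee$, which means $v_1\neq0$.
Normalize $v$ by $v_1=1$.
Then $v,e_n$ is a basis of $B/B^\vee$ depending algebraically on $B$, and $e_n$ spans $\Ld_0/B^\vee$.
Since $M\mapsto B=M+\Ld_0$ is a morphism on $Z_\Ld$, the map
$$\{\text{outer lines through $\Ld_0$}\}\times\A^1\longrightarrow Z_\Ld,\qquad (B,c)\longmapsto B^\vee+\cO(v+[c]e_n)$$
is an isomorphism.
The first factor was identified in \S\ref{building}.
\end{proof}

\section{The Case of Genus 3}
\label{genus 3}
Let $n=3$.
By (\ref{bound}), every line has $d(B)\le1$, so \S\ref{lines} accounts for all points of $X$.
We only need one more computation, for the $\J$-stratification.

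\begin{lemm}
\label{constant}
Let $R$ be a rational Dieudonn\'e lattice.
Then $\vol(M\cap R)$ is constant for $M$ in $X^1_\Gamma$ $(\Gamma\in\cV_1)$, and also for $M$ in $Z_\Ld$ $(\Ld\in\cV_0)$.
\end{lemm}
\begin{proof}
Let $M\in X^1_\Gamma$.
Then $(M\cap R)/(\Gamma^\vee\cap R)$ is the intersection, in the plane $\Gamma/\Gamma^\vee$, of the non-rational one-dimensional subspace $M/\Gamma^\vee$ with the image of $\Gamma\cap R$.
This image is rational.
So the intersection is non-zero exactly when the image is the whole plane, a condition independent of $M$.

Let $M\in Z_\Ld$, $B=M+\Ld$ and $C=B^\vee=M\cap\Ld$.
Since $d(B)=1$, we have $\m B=C$ by (\ref{bound}), and so $\Phi B^+=C^+=\Ld$ by Lemma \ref{outer}.
Hence
$$B^+=\Phi^{-1}\Ld,\qquad C^-=(B^+)^\vee=\Phi\Ld.$$
If $R\supseteq\Phi^{-1}\Ld$, then $M\cap R=M$ has volume $0$.
Otherwise, by Nakayama's lemma, $\Ld+(\Phi^{-1}\Ld\cap R)$ is a proper rational sublattice of $B^+$.
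It cannot contain $B$, so it meets $B$ in $\Ld$.
Thus $M\cap R\subseteq\Ld$, that is, $M\cap R=C\cap R$.
This lattice equals $\Ld\cap R$ if $\Ld\cap R\subseteq C^-=\Phi\Ld$, and has colength $1$ in $\Ld\cap R$ if not.
None of these conditions involves $M$.
\end{proof}

\begin{theo}
\label{main theo}
There is a decomposition into locally closed subsets
$$X_\mu(\tau)=\bigsqcup_{j\in\J/Q_0}jZ_{\Ld_0}\sqcup\bigsqcup_{j\in\J/Q_1}jX^1_{\Ld_1}\sqcup\bigsqcup_{j\in\J/Q_0}\{j\Ld_0\},$$
where $Q_0=\J\cap P_{\{s_1,s_2\}}$ and $Q_1=\J\cap P_{\{s_0,s_3\}}$, with the following properties.
\begin{enumerate}
\item[(i)] $Z_{\Ld_0}\cong Y(s_1\tau)\times\A^1$ and $X^1_{\Ld_1}\cong Y(s_0\tau)$.
\item[(ii)] The closure of each stratum is a union of strata. The closure order is generated by the relations $jZ_{\Ld_0}>j'X^1_{\Ld_1}>\{j\Ld_0\}$ for $jQ_0\cap j'Q_1\neq\emptyset$.
\item[(iii)] The strata are the $\J$-strata of $X_\mu(\tau)$.
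\end{enumerate}
\end{theo}

The order in (ii) is the one given by condition $(\ast)$ of \cite[\S2.3]{ST24}.

\begin{proof}
By \S\ref{ADLV}, we may work in $X$.
An outer point lies on a line by Lemma \ref{cover}.
This line is outer, so it passes through some $\Ld\in\cV_0$ by Lemma \ref{outer}.
Together with \S\ref{vertex} and Proposition \ref{cone}, this shows that
$$X=\bigsqcup_{\Ld\in\cV_0}Z_\Ld\sqcup\bigsqcup_{\Gamma\in\cV_1}X^1_\Gamma\sqcup\bigsqcup_{\Ld\in\cV_0}\{\Ld\}.$$
This is the stated decomposition, and (i) is Proposition \ref{cone} and (\ref{inner DL}).

The sets $Z_\Ld$ and $X^1_\Gamma$ are non-empty and open in the irreducible closed sets $N_\Ld$ and $X_\Gamma$.
The inner lines are the elements of $\cV_1$.
Hence
\begin{equation}
\label{closure}
\overline{Z_\Ld}=N_\Ld=Z_\Ld\sqcup\bigcup_{\Gamma\in\cV_1,\ \Gamma\supset\Ld}X_\Gamma,\qquad
\overline{X^1_\Gamma}=X_\Gamma=X^1_\Gamma\sqcup\{\Ld\in\cV_0\mid\Ld\subset\Gamma\}.
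\end{equation}
In view of (\ref{incidence}), this is (ii).

By Lemma \ref{constant}, the invariant (\ref{J invariant}) is constant on each stratum.
Conversely, it detects whether $M$ equals a given $\Ld\in\cV_0$, and it determines the set $\{\Ld\in\cV_0\mid M\in N_\Ld\}$.
By (\ref{closure}), this set is $\{\Ld\}$ for $M\in Z_\Ld$.
For $M\in X^1_\Gamma$, it consists of the $q^2+1$ rational points of $X_\Gamma$, whose sum is $\Gamma$.
So the invariant separates the strata, which proves (iii).
\end{proof}

\section{The Case of Genus 4}
\label{genus 4}
Let $n=4$.
By (\ref{bound}), the only lines not yet treated are those with $d(B)=2$.

\begin{lemm}
\label{d=2}
Let $B$ be a line with $d(B)=2$.
Then $B$ passes through a point $M'\in X^1_\Ld$ for some $\Ld\in\cV_2$.
Every other $M\in X_B$ satisfies $d(M)=3$ and $\Phi M^+=\Ld$.
\end{lemm}
\begin{proof}
Put $C=B^\vee$.
Then $C=\m B$ and $d(C)=2$, so $\Phi$ and $V$ induce semilinear maps $B/C\to C/\m C$ between spaces of dimension $2$.
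Since $\Phi B$ and $VB$ are proper Dieudonn\'e sublattices of $C$, neither map is surjective by Nakayama's lemma.
So both kernels are non-zero.
If they spanned $B/C$, then $\vp=\Phi V=V\Phi$ would map $B$ into $\m^2C=\m^3B$.
This would give $\vp B^+\subseteq\Phi^3B^+=\vp\Phi B^+$, which is impossible by volume.
Hence the two kernels are the same one-dimensional subspace $M'/C$.

We have $M'\in X_B$ and $\m M'=\m C$.
By (\ref{formulas}), it follows that $d(M')=1$ and $M'^+=C^+=\Phi B^+$.
Call this lattice $\Ld$.
It is a vertex lattice by Lemma \ref{crucial}, and its type is at least $1$.
If the type were $1$, then $\m M'=V\Ld$ and $B\subseteq(\m M')^\vee=\Phi^{-1}\Ld^\vee$.
This would give $\Ld=\Phi B^+\subseteq\Ld^\vee$, which is absurd.
Thus $\Ld\in\cV_2$.

If $M\in X_B\setminus\{M'\}$, then $C=\m(M+M')=\m M+\m C$, and so $\m M=C$.
The last assertion now follows from (\ref{formulas}).
\end{proof}

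For $\Ld\in\cV_2$, consider the locally closed set $Z_\Ld=\{M\in X\mid d(M)=3,\ \Phi M\subseteq\Ld\}$.
Its points are outer, since inner points have $d(M)\le2$.
Note also that
\begin{equation}
\label{unique line}
\text{if $d(M)=3$, then $B=(\m M)^\vee$ is the only line through $M$, and $d(B)=2$.}
\end{equation}
Indeed, a line $B$ through $M$ exists, and both ends of $\m M\subseteq\m B\subseteq B^\vee$ have volume $-1$.

\begin{prop}
\label{top}
For $\Ld\in\cV_2$, we have $Z_\Ld\cong X^1_\Ld\times\A^2$.
\end{prop}
\begin{proof}
We claim that $Z_\Ld$ is isomorphic to the variety of triples $(M',B,M)$, where $M'\in X^1_\Ld$, $B\not\subseteq\Ld$ is a line through $M'$, and $M\in X_B\setminus\{M'\}$.
By (\ref{unique line}) and Lemma \ref{d=2}, every $M\in Z_\Ld$ extends to a unique triple, given by the morphisms $B=(\m M)^\vee$ and $M'=B\cap\Ld$.
Conversely, in any triple the line $B$ is outer, because $\Ld$ is the only vertex lattice containing $M'$.
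It passes through the inner non-rational point $M'$, so $d(B)=2$ by Lemma \ref{outer}.
Then $M\in Z_\Ld$ by Lemma \ref{d=2}.
This proves the claim, and it remains to give coordinates for $B$ and for $M$.

Fix $u\in\Ld\setminus\Ld^\vee$ with $\theta u=u$.
We lift vectors from $\Ld/\Ld^\vee$ to $\Ld$ by taking Teichm\"uller coordinates in a fixed lifted basis.
Let $M'\in X^1_\Ld$ and $U=M'/\Ld^\vee$.
No proper rational subspace contains $U$.
So the one-dimensional space $\ell=U\cap\theta U=(U+\theta U)^\perp$ is not rational, and $U=\theta^{-1}\ell+\ell$.
It follows that no proper rational subspace contains $\ell$ either.
Hence
$$\Ld/\Ld^\vee=\theta^{-1}\ell\oplus\ell\oplus\theta\ell\oplus\theta^2\ell=U\oplus\theta^2U,$$
and $\ell$ has a unique generator $y$ with $(u,y)=1$.
Lift $y$ to $\Ld$ and put $x=\Phi^{-1}y$.
Then $\Phi x=y$ and $Vx=\theta^{-1}y$ give a basis of $U$.
Since $\Ld^\vee=\Phi\Ld$, we have
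$$(\m M')^\vee=\Phi^{-1}(M'\cap\theta M')=\Ld+\cO x.$$

By Lemma \ref{cover}, the lines $B\not\subseteq\Ld$ through $M'$ are the lattices $M'+\cO(x+\lambda)$, where $\lambda$ is the lift of a uniquely determined vector in $\theta^2U$ with $h(x+\lambda)=0$.
As $U$ is Lagrangian, $\alpha=(\lambda,\Phi x)$ and $\beta=(\lambda,Vx)$ are linear coordinates on $\theta^2U$.
By (\ref{adjoint}), the equation reads
$$h(x)+\alpha+\beta^q=0.$$
So these lines are parametrized by $\beta\in\A^1$.

Next, $Vu$ lies in $\Ld^\vee\subseteq M'$, and $(x+\lambda,Vu)^q=(x,Vu)^q=(u,\Phi x)=1$.
Thus $x+\lambda,Vu$ is a basis of $B/B^\vee$ in which $Vu$ spans $M'/B^\vee$.
The points of $X_B\setminus\{M'\}$ are therefore $M=B^\vee+\cO(x+\lambda+[c]Vu)$ with $c\in\A^1$.
All the bases used depend algebraically on $(M',\beta)$, so $(M',\beta,c)\mapsto M$ is the required isomorphism.
\end{proof}

\begin{theo}
\label{main theo2}
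There is a decomposition into locally closed subsets
\begin{align*}
X_\mu(\tau)=&\bigsqcup_{j\in\J/Q_2}jZ_{\Ld_2}\sqcup\bigsqcup_{j\in\J/Q_0}jZ_{\Ld_0}\sqcup\bigsqcup_{j\in\J/Q_2}jX^2_{\Ld_2}\\
&\sqcup\bigsqcup_{j\in\J/Q_2}jX^1_{\Ld_2}\sqcup\bigsqcup_{j\in\J/Q_1}jX^1_{\Ld_1}\sqcup\bigsqcup_{j\in\J/Q_0}\{j\Ld_0\},
\end{align*}
where $Q_0=\J\cap P_{\{s_1,s_2,s_3\}}$, $Q_1=\J\cap P_{\{s_0,s_2,s_4\}}$ and $Q_2=\J\cap P_{\{s_0,s_1,s_3,s_4\}}$.
Here
\begin{gather*}
Z_{\Ld_2}\cong Y(s_0s_1\tau)\times\A^2,\qquad Z_{\Ld_0}\cong Y(s_1s_2\tau)\times\A^1,\\
X^1_{\Ld_2}\cong Y(s_0s_1\tau),\qquad X^1_{\Ld_1}\cong Y(s_0\tau),
\end{gather*}
and $X^2_{\Ld_2}$ is the open Deligne-Lusztig variety in the Lagrangian Grassmannian of $\Sp_4$ over $\F_{q^2}$.
\end{theo}
\begin{proof}
Again we work in $X$.
The last four families partition the inner points by \S\ref{vertex}.
Let $M$ be an outer point, and choose a line $B$ through it.
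If $d(B)\le1$, then $M\in Z_\Ld$ for some $\Ld\in\cV_0$ by Lemma \ref{outer}, and this $\Ld$ is unique by Proposition \ref{cone}.
If $d(B)=2$, then $M\in Z_\Ld$ for a unique $\Ld\in\cV_2$, namely $\Phi M^+$, by Lemma \ref{d=2}.
No point belongs to sets of both kinds, by (\ref{unique line}).
The isomorphisms are given by (\ref{inner DL}) and Propositions \ref{cone} and \ref{top}.
\end{proof}

\section{Comparison with the Ekedahl-Oort Stratification}
\label{EO}
Theorems \ref{thm A} and \ref{thm B} are now proved.
In \cite{ST24}, the strata arise as the irreducible components of the Ekedahl-Oort strata, and we finish by recovering this description.

Let $X_{w\tau}(\tau)=\{gI\mid g^{-1}\tau\sigma(g)\in Iw\tau I\}$.
A chain $A_\bullet$ belongs to it exactly when $\inv(A_\bullet,\phi A_\bullet)=w$.
Let $\pi\colon G(L)/I\to G(L)/K$ be the projection.
By \cite[Theorem 3.2.1]{GH15}, $X_\mu(\tau)$ is the disjoint union of the Ekedahl-Oort strata $\pi(X_{w\tau}(\tau))$ for $w\tau\in\SAdm(\mu)$.
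Here $w$ runs over the reduced words $c_{i_1}\cdots c_{i_r}$ with $c_i=s_0s_1\cdots s_i$ and $n>i_1>\cdots>i_r\geq0$.

\begin{prop}
\label{comparison}
The $\J$-translates of each stratum below are the irreducible components of $\pi(X_{w\tau}(\tau))$ for the indicated $w$.
All other Ekedahl-Oort strata of $X_\mu(\tau)$ are empty.
$$\begin{array}{c|cccccc}
 & \{\Ld_0\} & X^1_{\Ld_1} & X^1_{\Ld_2} & X^2_{\Ld_2} & Z_{\Ld_0} & Z_{\Ld_2}\\ \hline
n=3 & 1 & s_0 & & & s_0s_1s_0 & \\
n=4 & 1 & s_0 & s_0s_1 & s_0s_1s_0 & s_0s_1s_2s_0 & s_0s_1s_2s_0s_1s_0
\end{array}$$
\end{prop}
\begin{proof}
Our strata are irreducible, since the varieties $Y(w\tau)$ are \cite{BR06}.
The translates of a stratum form a locally finite family.
Each member is closed in their union, being cut out by $M\subseteq\Ld$, $M\in N_\Ld$ or $\Phi M\subseteq\Ld$.
As we are comparing two partitions of $X_\mu(\tau)$, it suffices to extend each point $M$ to a chain with $\inv(A_\bullet,\phi A_\bullet)=w$.
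This is clear for $\Ld_0$, and it was done for the next two columns in \S\ref{building}.

For $M\in Z_{\Ld_0}$, take $B=M+\Ld_0$ and $D=B+\theta B$.
Then
$$(M,B,D)\xrightarrow{s_0}(\Ld_0,B,D)\xrightarrow{s_1}(\Ld_0,\theta B,D)\xrightarrow{s_2}(\Ld_0,\theta B,D^*)\xrightarrow{s_0}(\theta M,\theta B,D^*),$$
where $D$ and the step $s_2$ are omitted if $n=3$.

For $M\in X^2_{\Ld_2}$, the plane $U=M/\Ld_2^\vee$ pairs perfectly with $\theta U$.
So $(z,\theta z)$ is a form of degree $q^2+1$ on $U$ whose gradient vanishes only at $0$, and it has exactly $q^2+1$ zeros in $\bP(U)$.
Choose one, and define $B$ by $B^\vee=\Ld_2^\vee+\cO z$.
Then $M''=B^\vee+\theta B^\vee$ is self-dual and differs from $M$ and $\theta M$.
With $D=D^*=\Ld_2$, we get
$$(M,B,D)\xrightarrow{s_0}(M'',B,D)\xrightarrow{s_1}(M'',\theta B,D)\xrightarrow{s_0}(\theta M,\theta B,D).$$

For $M\in Z_{\Ld_2}$, take the triple $(M',B,M)$ of Proposition \ref{top}, and put $B'=M'+\theta M'$ and $D=B+\theta M'$.
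Since $B\cap\Ld_2=M'$, both $D$ and $M'+\theta B$ have volume $2$.
The lattice $D^*=B^*\cap(\theta M')^*$ contains $M'$ and $\theta B$, so $D^*=M'+\theta B$.
Also $D\neq D^*$, because $D+D^*=B+\theta B$ has volume $3$.
Hence
\begin{align*}
(M,B,D)&\xrightarrow{s_0}(M',B,D)\xrightarrow{s_1}(M',B',D)\xrightarrow{s_2}(M',B',D^*)\\
&\xrightarrow{s_0}(\theta M',B',D^*)\xrightarrow{s_1}(\theta M',\theta B,D^*)\xrightarrow{s_0}(\theta M,\theta B,D^*).\qedhere
\end{align*}
\end{proof}

\begin{rema}
\label{correction}
Let $n=4$.
The chains in $Y(s_0s_1s_0\tau)$ above a point $M\in X^2_{\Ld_2}$ are exactly the $q^2+1$ chains constructed above, since the position $s_0s_1s_0$ forces $B^\vee\subseteq\theta B$.
So $\pi\colon Y(s_0s_1s_0\tau)\to X^2_{\Ld_2}$ is not a universal homeomorphism, contrary to \cite[Theorem 4.3]{ST24}.
The argument there uses that no non-trivial element of the finite Weyl group commutes with $s_0s_1s_0\tau$, but $s_1s_3$ does.
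Theorem \ref{thm B} is unaffected once Deligne-Lusztig varieties in partial flag varieties are allowed, as in \cite{Harashita10} and \cite{Hoeve10}.
\end{rema}

\begin{thebibliography}{99}
\small
\bibitem{BS17} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).
\bibitem{BR06} C. Bonnaf\'e and R. Rouquier, \emph{On the irreducibility of Deligne-Lusztig varieties}, C. R. Math. Acad. Sci. Paris \textbf{343} (2006).
\bibitem{CV18} M. Chen and E. Viehmann, \emph{Affine Deligne-Lusztig varieties and the action of $J$}, J. Algebraic Geom. \textbf{27} (2018).
\bibitem{GH23} G. van der Geer and S. Harashita, \emph{The cycle class of the supersingular locus of principally polarized abelian varieties}, arXiv:2307.14393.
\bibitem{GH15} U. G\"ortz and X. He, \emph{Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. \textbf{3} (2015).
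\bibitem{Harashita10} S. Harashita, \emph{Ekedahl-Oort strata contained in the supersingular locus and Deligne-Lusztig varieties}, J. Algebraic Geom. \textbf{19} (2010).
\bibitem{Hoeve10} M. Hoeve, \emph{Ekedahl-Oort strata in the supersingular locus}, J. Lond. Math. Soc. \textbf{81} (2010).
\bibitem{KO87} T. Katsura and F. Oort, \emph{Supersingular abelian varieties of dimension two or three and class numbers}, Adv. Stud. Pure Math. \textbf{10} (1987).
\bibitem{LO98} K.-Z. Li and F. Oort, \emph{Moduli of supersingular abelian varieties}, Lecture Notes in Math. 1680, Springer, 1998.
\bibitem{MB81} L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\bP^1$}, Ast\'erisque \textbf{86} (1981).
\bibitem{NSY25} S. Nie, F. Schremmer and Q. Yu, \emph{Lifting Deligne-Lusztig reduction and geometric Coxeter type elements}, arXiv:2507.18453.
\bibitem{Richartz98} M. Richartz, \emph{Klassifikation von selbstdualen Dieudonn\'egittern in einem dreidimensionalen polarisierten supersingul\"aren Isokristall}, thesis, Bonn, 1998.
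\bibitem{SSY23} F. Schremmer, R. Shimada and Q. Yu, \emph{Affine Deligne-Lusztig varieties of positive Coxeter type}, arXiv:2312.02630.
\bibitem{SV25} F. Schremmer and E. Viehmann, \emph{Affine Deligne-Lusztig varieties beyond the minute case}, arXiv:2511.08879.
\bibitem{Shimada26} R. Shimada, \emph{On $\J$-strata with parahoric stabilizers in affine Deligne-Lusztig varieties}, arXiv:2606.03062.
\bibitem{ST24} R. Shimada and T. Takamatsu, \emph{On the supersingular locus of the Siegel modular variety of genus 3 or 4}, arXiv:2403.19505.
\bibitem{Tits79} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979).
\bibitem{Vollaard10} I. Vollaard, \emph{The supersingular locus of the Shimura variety for $\GU(1,s)$}, Canad. J. Math. \textbf{62} (2010).
\bibitem{VW11} I. Vollaard and T. Wedhorn, \emph{The supersingular locus of the Shimura variety of $\GU(1,n-1)$ II}, Invent. Math. \textbf{184} (2011).
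\bibitem{Zhu17} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017).
\end{thebibliography}
\end{document}
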